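\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{mec}{Mechanism}
\newtheorem{exmp}{Example}
\newtheorem{rem}{Remark}

\title{Counting Cheap Slots:\\ A Short Analysis of the Ad Auction for Mixed Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Advertising platforms sell slots both to \emph{utility maximizers}, who care about profit, and to \emph{value maximizers}, who want as many clicks as they can afford. Lv et al.\ (2023) designed an auction, MPR, for the case where a bidder may lie about her class as well as her value. Their main theorem is that MPR is truthful, extends both VCG and GSP, and obtains at least half of the optimal liquid social welfare. We give a short, self-contained proof of this theorem for the same mechanism. One induction shows that the prices of MPR leave no envy. Incentive compatibility then follows from the pigeonhole principle, by an argument that never examines the false report, and the welfare bound follows by summing one inequality. We also shorten the proof of the accompanying lower bound of $\frac54$ and improve the bound slightly.
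\end{abstract}

\section{Introduction}

Online platforms sell ad slots by auction, and the right auction depends on what the advertisers want. A \emph{utility maximizer} (UM) wants the largest difference between value and payment, and for such bidders the Vickrey--Clarke--Groves (VCG) mechanism is truthful. A \emph{value maximizer} (VM) wants the most clicks at a price per click not exceeding her value. This models auto-bidding under a demanding return-on-investment target, and for such bidders the generalized second price (GSP) auction is truthful \citep{aggarwal2009,wilkens2017}.

A platform usually serves both classes and cannot tell them apart. For this setting \citet{lv2023} introduced the Mechanism for mixed bidders with PRivate classes (MPR). It lines up the VMs, inserts the UMs one at a time, and prices each slot by the larger of a VCG-style and a GSP-style term. Their main result (Corollary~1 and Theorems~2--4 of their paper) is the following.

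\begin{mainthm}[\citealp{lv2023}]
MPR is individually rational, and incentive compatible with respect to both values and classes. It equals VCG if all bidders are UMs and GSP if all bidders are VMs. Its liquid social welfare is at least half of the optimum.
\end{mainthm}

The original proof rests on four lemmas about orderings and marginal prices. For incentive compatibility it traces how a lie changes the run of the algorithm, with cases according to the liar's true class, her reported class, and her new position among her neighbors. For welfare it turns the allocation into the optimal one by a sequence of exchanges. This suggests a question: \emph{is there one property of the output of MPR from which all of the guarantees follow?}

In this work we show that the absence of envy is such a property (Lemma~\ref{lem:envy}). Its proof is the only place where we follow the algorithm, and we follow only a single run. The simplification has two parts. First, incentive compatibility becomes a count. A profitable lie would make some slots cheap, and one more bidder would end up in these slots than they can hold. All lies, about value or class, are covered at once. Second, the welfare bound needs no exchanges, because the loss in welfare is at most the revenue. The counting idea comes from the theory of minimum Walrasian prices \citep{demange1985,mishra2010,morimoto2015}, but our proofs invoke no result from that theory or from \citet{lv2023}.

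\section{The Model}

We keep the notation of \citet{lv2023}. Slots $1,\dots,K$ are numbered from the bottom, slot $0$ is a dummy, and the click-through rates (CTRs) are $0=x_0<x_1<\dots<x_K$. There are $n>K$ bidders. The \emph{type} of bidder $i$ consists of a value $v_i\ge0$ per click and a \emph{class}, UM or VM. As in their paper, the values in every profile are distinct. A mechanism receives reported types, gives each slot $k\ge1$ to one bidder $\pi_k$, and charges bidder $i$ a price $p_i$ per click. We write $a_i$ for the slot of $i$. A loser has $a_i=0$ and pays nothing.

\begin{defi}[UM and VM]
A UM $i$ ranks outcomes by her utility $(v_i-p_i)x_{a_i}$. A VM $i$ can \emph{afford} an outcome if $p_i\le v_i$. She prefers affordable outcomes to all others, and ranks them first by higher CTR and then by lower price.
\end{defi}

\begin{defi}[IC, IR and Robustness]
A mechanism is \emph{incentive compatible} (IC) if, whatever the others report, no bidder can obtain an outcome she strictly prefers by misreporting her type. It is \emph{individually rational} (IR) if $p_i\le v_i$ for every truthful bidder $i$. It is \emph{robust} if it agrees with VCG on profiles of UMs and with GSP on profiles of VMs.
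\end{defi}

\begin{defi}[Liquid Social Welfare, LSW]
The LSW of an allocation is $Wel=\sum_i v_ix_{a_i}$. Its maximum over all allocations is $Wel_{OPT}$.
\end{defi}

\begin{rem}
\citet{lv2023} write the CTRs with weak inequalities, but their proofs divide by differences of CTRs, and strictness is necessary. If $x_k=x_{k+1}$, then under GSP the VM in slot $k+1$ can drop to slot $k$ and get the same clicks for less, so no robust mechanism is IC.\footnote{Ignoring a VM's preference for lower prices does not help. With CTRs $0.1,0.1,0.2$ and four UMs of values $1,2,3,4$, MPR charges a total of $0.3$ for the top slot and VCG charges $0.4$, so MPR is not robust.} Thus we cover every CTR vector for which the Main Theorem is true.
\end{rem}

\section{Warming Up: A Single Class}

It is convenient to work with the \emph{total price} $P_k=p_{\pi_k}x_k$ of slot $k$, where $P_0=0$. Let $\pi_0$ be the bidder with the $(K+1)$th highest value. Both VCG and GSP sort the bidders by value, and for $k\ge1$ their prices are
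\begin{equation}\label{eq:classical}
\text{VCG:}\quad P_k=P_{k-1}+v_{\pi_{k-1}}(x_k-x_{k-1}),
\qquad\qquad
\text{GSP:}\quad P_k=v_{\pi_{k-1}}x_k .
\end{equation}
Each rule charges for slot $k$ the most that the bidder below would pay to move up to it. We give this amount a name.

\begin{defi}[Offer]
Given an allocation and prices, the \emph{offer} of bidder $j$ for slot $k$ is
\[
b_j(k)=
\begin{cases}
P_{a_j}+v_j(x_k-x_{a_j}) & \text{if $j$ is a UM},\\
v_jx_k & \text{if $j$ is a VM}.
\end{cases}
\]
\end{defi}

For a UM $j$, the inequality $P_k\ge b_j(k)$ is the same as $v_jx_{a_j}-P_{a_j}\ge v_jx_k-P_k$, that is, she likes her own slot at least as much as slot $k$. For a bidder in slot $0$ the two formulas coincide.

\section{Private Classes}

\subsection{Mechanism for Mixed Bidders with Private Classes}

The following is Algorithm~1 of \citet{lv2023}, including its tie-breaking rule, written in terms of total prices.

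\begin{mec}[MPR]\quad
\begin{itemize}
\item \textbf{Payment}: Whenever slots $0,\dots,k-1$ are filled, where $1\le k\le K$, the price $P_k$ is the larger of the offers for $k$ made by the closest UM below $k$ and by the closest VM below $k$. If only one of them exists, her offer is the price. The final occupant of slot $k$ pays $P_k/x_k$ per click.
\item \textbf{Allocation}: Place $\pi_0$ in slot $0$. Bidders of lower value lose and are never placed. Place the VMs among the top $K$ bidders in slots $1,2,\dots$ in increasing order of value. Then insert the UMs among the top $K$ bidders, in increasing order of value, as follows. If $m$ is the first empty slot, the next UM $h$ takes the lowest slot $s\in\{1,\dots,m\}$ that maximizes $v_hx_s-P_s$. The occupants of slots $s,\dots,m-1$ move up by one, and the prices above $s$ are recomputed.
\end{itemize}
\end{mec}

\begin{exmp}
Take CTRs $0.1$ and $0.2$, VMs A and B of values $1$ and $3$, and a UM C of value $4$. At first A is in slot $0$ and B is in slot $1$, so $P_1=0.1$ and $P_2=0.6$. Bidder C takes slot $1$ and pushes B up, and $P_2$ becomes C's offer of $0.5$. Bidder B can afford this because C has just turned down slot $2$ at B's own offer of $0.6$.
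\end{exmp}

\subsection{Game Theoretical Properties}

We first show that the prices leave no envy, in the following sense.

\begin{lem}\label{lem:envy}
The outcome of MPR has these properties with respect to the reported types.
\begin{enumerate}[label=(\alph*),nosep]
\item A UM $j$ has $P_k\ge b_j(k)$ for every slot $k\ge0$, with strict inequality if $k<a_j$.
\item A VM $j$ has $P_k\ge v_jx_k$ for every slot $k>a_j$, and she can afford her own slot.
\item Of two bidders of the same class in different slots, the higher one has the higher value.
\end{enumerate}
\end{lem}

\begin{proof}
The placed VMs start sorted and are never reordered. So they satisfy (c) at all times and, by the payment rule, also the first half of (b).

Call $\pi_0$ and the UMs inserted so far \emph{anchors}. The offers of every anchor are given by the UM formula. We show by induction that the anchors are sorted by value, that they satisfy the inequalities in (a) on all slots priced so far, and that every placed VM can afford her slot. This holds before the first insertion, when $P_k=v_{\pi_{k-1}}x_k$. Now let $g$ be the highest anchor, let the next UM $h$ choose $s\in\{1,\dots,m\}$, and let $P$ denote the prices before she is inserted.

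\emph{Bidder $h$ goes above $g$.} A VM of value $w$ below $g$ has $wx_{a_g}\le P_{a_g}\le v_gx_{a_g}$, by the first half of (b) and by (a) at slot $0$. Hence $w\le v_g$ and $wx_{a_g+1}\le b_g(a_g+1)$. The price of slot $a_g+1$ is therefore the offer of $g$. So the bound
\[
v_hx_k-P_k\le v_hx_k-b_g(k)\qquad(0\le k\le m)
\]
is tight at $k=a_g+1$, and its right side strictly increases with $k$ because $v_h>v_g$. Thus $h$ strictly prefers slot $a_g+1$ to slots $0,\dots,a_g$, and $s>a_g$.

\emph{The anchors satisfy (a).} The insertion changes neither $P_0,\dots,P_s$ nor the offers of the earlier anchors. By the choice of $s$,
\begin{equation}\label{eq:choice}
b_h(k)\le P_k\quad\text{for $0\le k\le m$, strictly for $k<s$.}
\end{equation}
Every earlier anchor $j$ has $b_j(s)\le P_s=b_h(s)$ and $v_j<v_h$, so
\begin{equation}\label{eq:steeper}
b_j(k)<b_h(k)\quad\text{for $k>s$.}
\end{equation}
The new price of a slot $k>s$ is at least $b_h(k)$, since $h$ is the closest UM below it. Hence (a) holds for $h$ and persists for the earlier anchors.

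\emph{The VMs can afford their slots.} Only a VM $j$ who is pushed from $k-1$ to $k$ is affected. The old price of slot $k$ is $P_k=\max\{b_g(k),v_jx_k\}$, while \eqref{eq:choice} and \eqref{eq:steeper} give $b_g(k)<b_h(k)\le P_k$. So $b_h(k)\le v_jx_k$. The only other offer that enters the new price comes from a VM of lower value, so $j$ can afford slot $k$.

This completes the induction. Finally, a bidder $j$ who is never placed satisfies the lemma because $v_j<v_{\pi_0}$, so that $b_j(k)=v_jx_k\le b_{\pi_0}(k)\le P_k$.
\end{proof}

\begin{coro}\label{cor:robust}
MPR is robust.
\end{coro}
\begin{proof}
With a single class, the bidders are sorted by Lemma~\ref{lem:envy}(c), and the payment rule is \eqref{eq:classical}.
\end{proof}

\begin{thm}\label{thm:ir}
MPR satisfies IR.
\end{thm}
\begin{proof}
For a UM this is Lemma~\ref{lem:envy}(a) with $k=0$. For a VM it is part of Lemma~\ref{lem:envy}(b).
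\end{proof}

\begin{thm}\label{thm:ic}
MPR satisfies IC.
\end{thm}

\begin{proof}
Regard the reports of the bidders other than $i$ as their true types. Let $(a,P)$ be the outcome when $i$ is truthful, and $(a',P')$ the outcome when she lies. Values and classes below are always the true ones. Lemma~\ref{lem:envy} applies to every bidder in the first outcome, and to every bidder except $i$ in the second. In particular, by part (b),
\begin{equation}\label{eq:reach}
\text{a VM $j\ne i$ with $P'_k<v_jx_k$ has $a'_j\ge k$.}
\end{equation}

Say that bidder $j$ \emph{starts} in $a_j$ and \emph{ends} in $a'_j$. She \emph{climbs} if $a'_j>a_j$, and she \emph{gains} if she strictly prefers the second outcome. Suppose for a contradiction that $i$ gains. Then every VM, including $i$ if she is one, can afford the slot in which she ends. So by Lemma~\ref{lem:envy}(b),
\begin{equation}\label{eq:climb}
\text{a VM $j$ who climbs to slot $k$ has $P'_k\le v_jx_k\le P_k$.}
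\end{equation}
Call slot $k$ \emph{cheap} if $P'_k<P_k$ or a VM climbs to it. In both cases $k\ge1$ and $P'_k\le P_k$.

\emph{1) Whoever gains ends in a cheap slot.} By Lemma~\ref{lem:envy}(a), a UM can gain only in a slot whose price has fallen. A VM who gains either climbs or keeps her slot at a lower price.

\emph{2) Whoever starts in a cheap slot ends in a cheap slot.} Let $j$ start in a cheap slot $k$ and end in $l\ne k$. By step 1 we may assume $j\ne i$. If $j$ is a UM, Lemma~\ref{lem:envy}(a) gives
\[
v_jx_k-P_k\ge v_jx_l-P_l
\qquad\text{and}\qquad
v_jx_l-P'_l\ge v_jx_k-P'_k .
\]
The first inequality is strict if $l<k$, and the second is strict if $k<l$. Adding them gives $P_l-P'_l>P_k-P'_k\ge0$, so $l$ is cheap. If $j$ is a VM, then $P'_k<v_jx_k$. Indeed, either $P'_k<P_k\le v_jx_k$, or some VM climbs to $k$, in which case her value is below $v_j$ by Lemma~\ref{lem:envy}(c) and \eqref{eq:climb} applies to her. By \eqref{eq:reach}, $j$ climbs, so $l$ is cheap.

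\emph{3) Someone else also ends in a cheap slot.} Since $i$ gains, cheap slots exist. Let $k$ be the lowest one. We find a bidder who starts below $k$ and ends in a cheap slot. If a VM climbs to $k$, take her. Otherwise $P'_k<P_k$, and we take the bidder $j$ below $k$ whose offer sets the price $P_k$. If $j=i$, she gains. If $j\ne i$ is a UM, her utility in the first outcome equals $v_jx_k-P_k$, and by Lemma~\ref{lem:envy}(a) her utility in the second is at least $v_jx_k-P'_k$, so she gains. If $j\ne i$ is a VM, then $P'_k<P_k=v_jx_k$, so she climbs by \eqref{eq:reach}. In each case she ends in a cheap slot.

Every cheap slot holds exactly one bidder in each outcome, so steps 2 and 3 contradict the pigeonhole principle.
\end{proof}

\subsection{Approximation Ratio on LSW}

\begin{thm}\label{thm:lsw}
On every profile, $Wel_{OPT}\le 2\,Wel_{MPR}$.
\end{thm}

\begin{proof}
Every bidder $j$ and every slot $k\ge0$ satisfy
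\begin{equation}\label{eq:cover}
v_jx_k\le v_jx_{a_j}+P_k .
\end{equation}
Since prices are nonnegative, this is trivial for $k\le a_j$, and follows from Lemma~\ref{lem:envy}(a) or (b) for $k>a_j$. Sum \eqref{eq:cover} over all $j$, taking $k$ to be the slot of $j$ in an optimal allocation. This gives $Wel_{OPT}\le Wel_{MPR}+\sum_kP_k$, and $\sum_kP_k\le Wel_{MPR}$ by IR.
\end{proof}

Corollary~\ref{cor:robust} and Theorems~\ref{thm:ir}--\ref{thm:lsw} prove the Main Theorem. \citet{lv2023} complement it with a lower bound of $\frac54$, using two slots. We restate their argument in a shorter form that applies to any number of slots.

\begin{thm}\label{thm:lower}
An IC and robust mechanism cannot guarantee an approximation ratio on LSW below $\frac54$ for two slots, or below $\frac{997}{792}>1.258$ for three slots.
\end{thm}

\begin{proof}
Take $K$ VMs of values $w_1<\dots<w_K$ and a UM C of value $v>w_K$. By robustness, for each $k\ge1$ there is a VM type that C can report to get slot $k$ at price $w_k$ per click. Her true type cannot get slot $k$ for less, or that VM type would imitate it. So IC forces the slot of C to maximize $x_k(v-w_k)$.

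For $x=(0.1,0.2)$, $v=2$ and $w=(\epsilon,1+\epsilon)$, the only maximizer is slot $1$. As $\epsilon\to0$, the best LSW with C in slot $1$ tends to $0.4$, and the optimum tends to $0.5$. For $x=(0.05,0.06,0.11)$, $v=66$ and $w=(\epsilon,11+\epsilon,36+\epsilon)$, the only maximizer is again slot $1$, and the two limits are $7.92$ and $9.97$.
\end{proof}

\section{Related Work}

The VM model used here is that of \citet{wilkens2017}. The mechanism MPR, the Main Theorem and the idea of the lower bound are due to \citet{lv2023}. Our Lemma~\ref{lem:envy} collects in one induction facts that they largely establish in their Lemmas~1, 2 and~4 and their proof of IR, and our argument that a pushed VM can afford her slot is essentially theirs. Our proofs of IC and of the welfare bound take a different route. Later work on mixed bidders studies other models, such as allowance utilities \citep{xu2024} and revenue under anonymous pricing \citep{jiang2026}. We know of no other proof of the Main Theorem.

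Our method belongs to the literature on matching markets. \citet{demange1985} proved that selling at minimum Walrasian prices is truthful for unit-demand bidders with continuous preferences. \citet{mishra2010} and \citet{morimoto2015} characterize these prices by counting the bidders who demand a set of goods, and the proof of Theorem~\ref{thm:ic} adapts this way of counting. The preferences of a VM are discontinuous, and she may pay exactly her value. We handle this through the second kind of cheap slot and the strict inequality in Lemma~\ref{lem:envy}(a). The closest work in this line is that of \citet{aggarwal2009}, who give a truthful stable-matching auction for a model with both profit maximizers and maximum-price bidders. Their more general analysis uses a Hungarian-type algorithm, a general position condition and a blocking lemma. None of these is needed for MPR, where every price is by definition the offer of a bidder in a lower slot. The offer of a UM for the next slot is her drop-out price in the generalized English auction of \citet{edelman2007}.

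Charging lost welfare to revenue is a standard step in price of anarchy arguments. Combined with IR, inequality \eqref{eq:cover} gives the weak feasibility condition that \citet{paesleme2010} derived for equilibria of GSP. The three-slot ratio in Theorem~\ref{thm:lower} agrees, to three decimals, with the pure price of anarchy of GSP for three slots \citep{lucier2010,caragiannis2015}.

\section{Conclusion}

We have derived all the guarantees of MPR from two facts about its output: the prices leave no envy, and each price is the offer of a lower bidder. We have not determined the exact approximation ratio of MPR. In view of \eqref{eq:cover}, the natural route to a constant below $2$ is the analysis of \citet{caragiannis2015}, who bound the pure price of anarchy of GSP by $1.282$.

\end{document}
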